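\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\fkq}{\mathfrak{q}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\fkN}{\mathfrak{N}}
\newcommand{\fkP}{\mathfrak{P}}
\def\X{\underline X}
\def\Ann{\operatorname{Ann}}
\def\Ass{\operatorname{Ass}}
\def\Tor{\operatorname{Tor}}
\def\gr{\operatorname{gr}}
\def\mult{\operatorname{mult}}
\def\ardeg{\operatorname{arith-deg}}

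\begin{document}

\title{Reduction numbers and arithmetic degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that reduction numbers are bounded by arithmetic degrees in every characteristic, mixed characteristic included. If $(R,\fkm)$ is a homomorphic image of a Cohen-Macaulay local ring and has arithmetic degree $a$ with respect to an $\fkm$-primary ideal $I$, then $\fkm^a\subseteq I$ and $I^a=JI^{a-1}$ for every reduction $J$ of $I$. This removes the restriction on the characteristic from Vasconcelos' bound for graded algebras, and gives the sharp estimate $r_J(I)<e_0(I,R)$ in all unmixed local rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a proper ideal of a Noetherian local ring $(R,\fkm)$ of dimension $d$. An ideal $J\subseteq I$ is a reduction of $I$ if $I^{r+1}=JI^r$ for some $r\ge0$. The least such $r$ is the reduction number $r_J(I)$, and $r(I)$ denotes its smallest value over the minimal reductions. For a standard graded algebra $G$ and a reduction $J$ of $G_+$ generated by linear forms, one writes $r_J(G)=r_J(G_+)$. A basic task in the theory of blowup algebras is to bound these numbers by multiplicities. In 1996, W. V. Vasconcelos \cite{V1} proved that the reduction number of a standard graded algebra over a field of characteristic zero is less than its arithmetic degree. His theorem leaves open the first of the following questions. The second is its local form, and contains the first.

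\vskip0.2cm
\noindent
{\bf The Reduction Number Problem:}
Does the inequality $r_J(G)<\ardeg(G)$ hold in every characteristic? More generally, is $r_J(I)<\ardeg(I,R)$ for all $\fkm$-primary ideals $I$ of a complete local ring $R$?
\vskip0.2cm

\noindent
Vasconcelos applies the Cayley-Hamilton theorem over a Noether normalization given by $J$, and then passes from powers to products by polarization. The second step fails in small characteristic: in $\mathbb F_p[Y_1,\ldots,Y_n]/(Y_1^p,\ldots,Y_n^p)$ every non-unit has $p$-th power zero, while $Y_1\cdots Y_n\ne0$. In mixed characteristic the first step is not available either, because a given system of parameters need not come from a regular subring.

As far as we know, the general bounds by multiplicities which are free of the characteristic depend on the dimension, and either assume that $R$ is Cohen-Macaulay or involve a measure of how far it is from being so. Suppose that $I$ is $\fkm$-primary of order $o(I)$, that $d>0$, and that $R/\fkm$ is infinite. For Cohen-Macaulay rings one has
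$$r(I)\le\max\{d\,e_0(I,R)/o(I)-2d+1,\ 0\}$$
by \cite[Theorem 2.45]{V3}. For arbitrary rings, L. Ghezzi, S. Goto, J. Hong and Vasconcelos \cite[Theorem 3.3]{GGHV} obtained $r(I)\le\max\{d\,\ell(R/J)-2d+1,0\}$, where $J$ is a minimal reduction. Bounds by cohomological degrees are given in \cite{DGV}; see also the surveys \cite{GH}, \cite{HM}.

In this paper we answer both questions affirmatively. We prove that if $R$ is a homomorphic image of a Cohen-Macaulay local ring, $I$ is $\fkm$-primary, $M\neq0$ is a finitely generated module and $a=\ardeg(I,M)$, then
$$\fkm^aM\subseteq IM\qquad\text{and}\qquad I^aM=JI^{a-1}M$$
for every reduction $J$ of $I$ (Theorem \ref{main}). In an unmixed local ring this gives $r_J(I)<e_0(I,R)$, whatever the dimension, the depth and the characteristic (Corollary \ref{unmixed}). For an arbitrary ideal of such a ring, $r_J(I)$ is less than the multiplicity of the associated graded ring (Corollary \ref{arbitrary}).

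We use a result of N. T. Cuong, S. Goto and H. L. Truong \cite{CGT}. They identify the arithmetic degrees with the multiplicities of the layers of the dimension filtration, and study a module one unmixed layer at a time. (A filtration of this kind also occurs in \cite{V1}.) When the layers are Cohen-Macaulay, they recover from these numbers the Hilbert polynomial of a distinguished parameter ideal. Our layers are arbitrary, and serve to reduce the problem to domains. We then pass to a faithfully flat extension over which a component of multiplicity $e$ is annihilated by a product of $e$ ideals, each of which behaves like a component of multiplicity one. In characteristic $p$ the extension is supplied by the theorem of M. Hochster and C. Huneke \cite{HH} on absolute integral closures. In mixed characteristic we construct it from Witt vectors, using the results of Y. Andr\'e \cite{A2} and of L. Ma and K. Schwede \cite{MS} on perfectoid big Cohen-Macaulay algebras. In equal characteristic zero no extension is needed, and we follow Vasconcelos.

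There are three more sections. Section 2 collects what we need about the dimension filtration. The splitting is constructed in Section 3. Section 4 contains the main theorem, its consequences and two examples.

\section{The layers of the dimension filtration}

From now on $(R,\fkm)$ is a Noetherian local ring and $M$ is a non-zero finitely generated $R$-module. The multiplicity $e_0(I,N)$ of a module $N$ is always taken in dimension $\dim N$; thus it is $\ell(N)$ when $\dim N=0$. We call $R$ {\it unmixed} if $\dim\hat R/\fkP=\dim R$ for all $\fkP\in\Ass\hat R$.

\begin{dfn}(\cite{BM}, \cite{CGT}) Let $I$ be an $\fkm$-primary ideal, and for a prime ideal $\fkp$ let $\mult_M(\fkp)$ be the length of $H^0_{\fkp R_\fkp}(M_\fkp)$. The {\it arithmetic degree} of $M$ with respect to $I$ is
$$\ardeg(I,M)=\sum_{\fkp\in\Ass M}\mult_M(\fkp)\,e_0(I,R/\fkp).$$
\end{dfn}

Let $M=D_0\supset D_1\supset\ldots\supset D_s=0$ be the dimension filtration, continued down to zero. Thus $D_{i+1}$ is the largest submodule of $D_i$ of dimension less than $d_i=\dim D_i$. We call $\calD_i=D_i/D_{i+1}$ the {\it layers} of $M$. By \cite{Sc},
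$$\Ass\calD_i=\{\fkp\in\Ass M\mid\dim R/\fkp=d_i\}.$$
Conversely, suppose that a filtration from $M$ to $0$ has non-zero factors, that all associated primes of each factor have the same dimension, and that these dimensions strictly decrease. Then it is the dimension filtration. By \cite[Proposition 3.2]{CGT} and its proof, $\ell((\calD_i)_\fkp)=\mult_M(\fkp)$ for $\fkp\in\Ass\calD_i$, and
\begin{equation}\label{layers}
\ardeg(I,M)=\sum_{i=0}^{s-1}e_0(I,\calD_i).
\end{equation}
In particular, $\ardeg(I,M)=e_0(I,M)$ when there is only one layer.

\begin{lem}\label{ann}
We have $\prod_{\fkp\in\Ass M}\fkp^{\mult_M(\fkp)}\subseteq\Ann M$.
\end{lem}
\begin{proof}
Put $\fka_i=\prod_{\fkp\in\Ass\calD_i}\fkp^{\mult_M(\fkp)}$. Since $\ell((\calD_i)_\fkp)=\mult_M(\fkp)$, the submodule $\fka_i\calD_i$ vanishes at every associated prime of $\calD_i$. Hence it is zero, that is, $\fka_iD_i\subseteq D_{i+1}$. Therefore $\fka_0\cdots\fka_{s-1}M=0$.
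\end{proof}

\begin{lem}\label{extension}
Assume that $R$ is a homomorphic image of a Cohen-Macaulay local ring. Then there is a flat local homomorphism $R\to R^*$ to a complete Noetherian local ring with maximal ideal $\fkm R^*$ and algebraically closed residue field, such that
$$\ardeg(IR^*,M\otimes_RR^*)=\ardeg(I,M)$$
for every $\fkm$-primary ideal $I$.
\end{lem}
\begin{proof}
Write $R=T/\fka$ with $(T,\fkn)$ Cohen-Macaulay. By \cite[$0_{\rm III}$, 10.3.1]{EGA} there is a flat local homomorphism $T\to T^*$ to a complete Noetherian local ring with maximal ideal $\fkn T^*$ and algebraically closed residue field. The ring $T^*$ is Cohen-Macaulay of the same dimension as $T$. Put $R^*=T^*/\fka T^*$.

Let $\fkp$ be a prime of $T$ and $\underline z$ a maximal regular sequence in $\fkp$. Then $T/\fkp$ embeds in $T/(\underline z)$, so $T^*/\fkp T^*$ embeds in the Cohen-Macaulay module $T^*/(\underline z)T^*$. Hence all associated primes of $T^*/\fkp T^*$ have dimension $\dim T/\fkp$. By flatness, all associated primes of $\calD_i\otimes_RR^*$ have dimension $d_i$. These modules are therefore the layers of $M\otimes_RR^*$. The extension preserves lengths, and the assertion follows from \eqref{layers}.
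\end{proof}

\section{Witt vectors and the splitting of multiplicities}

For a domain $S$, let $S^+$ be its integral closure in an algebraic closure of its field of fractions. The following identity will replace the Cayley-Hamilton theorem. Products of the same shape are used in D. Benson's form of J. Fogarty's proof of the Noether bound for invariants \cite{F}.

\begin{lem}\label{product}
Let $S\subseteq R$ be a module-finite extension of domains, and let $\rho$ be the degree of the extension of their fields of fractions. Then there are $S$-algebra homomorphisms $\sigma_1,\ldots,\sigma_\rho:R\to S^+$, not necessarily distinct, such that for all $y_1,\ldots,y_\rho\in R$ the element
$$\prod_{j=1}^\rho\bigl(y_j\otimes1-1\otimes\sigma_j(y_j)\bigr)\in R\otimes_SS^+$$
is annihilated by a non-zero element of $S$.
\end{lem}
\begin{proof}
Let $K\subseteq L$ be the fields of fractions. The localization of $R\otimes_SS^+$ at $S\setminus\{0\}$ is $L\otimes_K\overline K$. As a module over itself, this algebra has a composition series with $\rho$ factors, each of dimension one over $\overline K$. The field $L$ acts on the $j$-th factor through a $K$-embedding $\sigma_j:L\to\overline K$, and $\sigma_j(R)\subseteq S^+$. The $j$-th term of the product annihilates the $j$-th factor. Hence the product is zero in $L\otimes_K\overline K$.
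\end{proof}

In the rest of this section $R$ is a complete local domain of characteristic zero, whose residue field $k$ is algebraically closed of characteristic $p>0$. We fix a parameter ideal $\fkq=(x_1,\ldots,x_d)$. Let $W(-)$ denote the ring of $p$-typical Witt vectors and $[c]$ the Teichm\"uller representative of $c$. Put
$$A=W(k)[[X_1,\ldots,X_d]],\qquad P=A/pA,\qquad\X=X_1,\ldots,X_d.$$
By Cohen's theorem there is a module-finite homomorphism $A\to R$ sending $X_i$ to $x_i$. Its kernel is a prime of height one, so its image is a hypersurface $S=A/fA$, and $\X$ is a system of parameters of $S$. The constant term of $f$ is a unit multiple of $p^m$, where $m=\ell(S/(\X)S)=e_0((\X)S,S)$. If $\rho$ is the rank of $R$ over $S$, then
\begin{equation}\label{mrho}
e_0(\fkq,R)=m\rho.
\end{equation}
Lemma \ref{product} accounts for the factor $\rho$. To account for $m$, we shall treat $f$ as if it were a polynomial of degree $m$ in the variable $p$, and adjoin its roots.

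We first state the results to be quoted. As in \cite{MS}, a ring $B$ is {\it integral perfectoid} if it is $p$-adically complete and $p$-torsion free, contains a compatible system of roots $p^{1/p^n}$, and the Frobenius map $B/p^{1/p}B\to B/pB$ is bijective. An $S$-algebra $B$ is {\it big Cohen-Macaulay} if every system of parameters of $S$ is a regular sequence on $B$; this includes the condition $B\ne\fkm_SB$.

\begin{enumerate}
\item[(F1)] Let $\fka$ be an ideal of a Noetherian ring $T$ and $N$ a $T$-module. If $N/\fka N$ is flat over $T/\fka$ and $\Tor_1^T(T/\fka,N)=0$, then the $\fka$-adic completion of $N$ is flat over $T$ \cite[Tags 051C, 0912]{St}.
\item[(F2)] Let $C$ be any ring. If every non-empty fiber of the $C$-algebra $C[Z_1,\ldots,Z_l]/(E_1,\ldots,E_n)$ has dimension $l-n$, then this algebra is flat over $C$ \cite[Tag 00SW]{St}.
\item[(F3)] If $C$ is a perfect $\mathbb F_p$-algebra and $B$ is a $p$-adically complete ring, then every homomorphism $C\to B/pB$ lifts uniquely to $W(C)\to B$. Suppose that $B$ is integral perfectoid, and let $B^\flat$ be the inverse limit of $B/pB$ along the Frobenius map. Then $B^\flat$ is perfect and complete with respect to $p^\flat=(p,p^{1/p},\ldots)$. The lift $\theta:W(B^\flat)\to B$ of the projection $B^\flat\to B/pB$ is surjective, and its kernel is generated by $p-[p^\flat]$ (see \cite[Section 3]{BMS}).
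\item[(F4)] Let $S$ be a complete Noetherian local domain of mixed characteristic. Every integral perfectoid big Cohen-Macaulay $S$-algebra admits an $S$-algebra homomorphism to an integral perfectoid big Cohen-Macaulay $S^+$-algebra \cite[Theorem G]{MS}. This rests on \cite[Theorem 3.1.1]{A2}.
\end{enumerate}

Let $\varphi$ be the lift of Frobenius to $A$ which is the usual one on $W(k)$ and sends $X_i$ to $X_i^p$. The $p$-adic completion of $\varinjlim_\varphi A$ is $W(P_{\rm perf})$, where $P_{\rm perf}$ is the perfect closure of $P$. So for every perfect $P$-algebra $C$ we have a homomorphism $A\to W(C)$, functorial in $C$, which lifts $P\to C$ and sends $X_i$ to $[X_i]$.

Notice that $p-[c]$ is a non-zero divisor of $W(C)$ for every $c\in C$. Indeed, $C$ is reduced, so $W(C)$ embeds in the product of the discrete valuation rings $W(\kappa)$, where $\kappa$ runs over the residue fields of the primes of $C$. In each of them $p-[c]$ is either $p$ or a unit.

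\begin{dfn}
A {\it splitting algebra} for $f$ is a perfect, faithfully flat $P$-algebra $C$ together with a factorization
$$f=u\,\xi_1\cdots\xi_m,\qquad\xi_i=p-[c_i],$$
in $W(C)$, where $u$ is a unit and $c_1,\ldots,c_m\in C$.
\end{dfn}

Over the valuation ring of a complete algebraically closed field, factorizations of this type are due to L. Fargues and J.-M. Fontaine \cite[Chapter 2]{FF}. We need one over a flat $P$-algebra, in the spirit of Andr\'e's flatness lemma \cite{A1}.

\begin{lem}\label{factor}
There exists a splitting algebra for $f$.
\end{lem}
\begin{proof}
Consider pairs $(C,\varepsilon)$, where $C$ is a perfect flat $P$-algebra and $\varepsilon:C\to k$ is a $P$-algebra homomorphism. The existence of $\varepsilon$ makes $C$ faithfully flat. We also write $\varepsilon$ for the induced map $W(C)\to W(k)$. One such pair is $P_{\rm perf}$ with its residue map, and there $\varepsilon(f)$ has valuation $m$.

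We claim that if $g\in W(C)$ and $\varepsilon(g)\in pW(k)$, then $(C,\varepsilon)$ maps to a pair $(C',\varepsilon')$ such that $g=(p-[c])h$ in $W(C')$ for some $c$ and $h$ with $\varepsilon'(c)=0$.

Take indeterminates $Z,H_0,H_1,\ldots$ and let $H$ be the Witt vector $(H_0,H_1,\ldots)$. Let $E_j\in C[Z,H_0,\ldots,H_j]$ be the difference of the $j$-th Witt components of $(p-[Z])H$ and $g$. For $n\ge1$ put
$$C_n=C[Z,H_0,\ldots,H_{n-1}]/(E_0,\ldots,E_{n-1}).$$
Let $C\to\Omega$ be a homomorphism to an algebraically closed field. The points of the corresponding fiber of $C_n$ are the pairs $(z,h)\in\Omega\times W_n(\Omega)$ with $(p-[z])h=g$. For $z\ne0$ there is exactly one $h$, since $p-[z]$ is a unit. For $z=0$ the equation reads $(0,h_0^p,\ldots,h_{n-2}^p)=g$, so its solution set is empty or an affine line. Thus the fiber has dimension one, and $C_n$ is flat over $C$ by (F2).

It follows that $C_\infty=\varinjlim C_n$ is flat over $C$. Let $C'$ be the direct limit of $C_\infty$ along the Frobenius map. Each term of this system is $C_\infty$ with its $C$-structure twisted by an automorphism of $C$, so $C'$ is perfect and flat over $C$. Let $c$ and $h$ be the images of $Z$ and $H$. The assignment $Z\mapsto0$, $H\mapsto\varepsilon(g)/p$ extends $\varepsilon$ to $C_\infty$, and then to $C'$ because $k$ is perfect. This proves the claim.

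Apply the claim $m$ times, starting with $g=f$. We obtain a pair $(C,\varepsilon)$ and a factorization $f=u\prod_{i=1}^m(p-[c_i])$ in which $\varepsilon(u)$ is a unit. Let $u_0$ be the image of $u$ in $C$. Then $\varepsilon$ extends to $C[1/u_0]$, and $u$ is a unit of $W(C[1/u_0])$. So $C[1/u_0]$ is a splitting algebra.
\end{proof}

\begin{lem}\label{properties}
Let $C$ be a splitting algebra for $f$, and put $B_i=W(C)/\xi_iW(C)$. Then:
\begin{enumerate}
\item[$(1)$] $W(C)$ is flat over $A$.
\item[$(2)$] Each $c_i$ belongs to the radical of $(\X)C$.
\item[$(3)$] Each $B_i$ is an integral perfectoid big Cohen-Macaulay $S$-algebra.
\end{enumerate}
\end{lem}
\begin{proof}
$(1)$. The ring $W(C)$ is $p$-adically complete and $p$-torsion free, and $W(C)/pW(C)=C$ is flat over $P$. So (F1) applies.

$(2)$. Let $\fkn$ be a prime of $C$ containing $\X$, with residue field $\kappa$. In $W(\kappa)$ the element $f$ has valuation $m$. The element $\xi_i$ has valuation $1$ if $c_i\in\fkn$, and $0$ otherwise. Hence all the $c_i$ lie in $\fkn$.

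$(3)$. Write $f=\xi_i\eta$, and put $B=B_i$, $N=W(C)/\eta W(C)$ and $F=W(C)/fW(C)$. As $\xi_i$ and $\eta$ are non-zero divisors, there are exact sequences
$$0\to B\to F\to N\to0\qquad\text{and}\qquad0\to N\to F\to B\to0.$$
By (1), $F$ is flat over the Cohen-Macaulay domain $S$. Let $\underline z$ be a part of a system of parameters of $S$. Then the Koszul homology $H_j(\underline z;F)$ vanishes for $j>0$, and so
$$H_j(\underline z;B)\cong H_{j+1}(\underline z;N)\cong H_{j+2}(\underline z;B)\qquad(j>0).$$
Therefore $H_j(\underline z;B)=0$ for all $j>0$. Moreover $B/\fkm_SB=C/(c_i,\X)C$ is not zero, by (2) and faithful flatness. Thus $B$ is big Cohen-Macaulay.

Since $B$ embeds in $F$, it is $p$-torsion free. Hence the sequence
$$0\to W(C)\xrightarrow{\ \xi_i\ }W(C)\to B\to0$$
remains exact modulo $p^n$, and passing to the inverse limit shows that $B$ is $p$-adically complete. The elements $[c_i^{1/p^n}]$ are compatible roots of $p$ in $B$. The Frobenius map $B/p^{1/p}B\to B/pB$ is the Frobenius map $C/c_i^{1/p}C\to C/c_iC$, which is bijective because $C$ is perfect.
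\end{proof}

The next step makes it possible to apply Lemma \ref{product} on all the $B_i$ at once.

\begin{prop}\label{plus}
There is a splitting algebra $C$ for $f$ such that for every $i=1,\ldots,m$ there exists an $S$-algebra homomorphism $\tau_i:S^+\to W(C)/\xi_iW(C)$.
\end{prop}
\begin{proof}
Let $C$ be a splitting algebra. A perfect $C$-algebra which is faithfully flat over $P$ is again a splitting algebra, and it inherits those $\tau_j$ which exist for $C$. So it suffices to fix $i$ and to find such an algebra for which $\tau_i$ exists. Write $\xi=\xi_i$ and $c=c_i$.

By Lemma \ref{properties} and (F4), there is an $S$-algebra homomorphism $B_i\to B$ to an integral perfectoid big Cohen-Macaulay $S^+$-algebra. Put $C'=B^\flat$. As $C$ is perfect, the map $C\to B_i/pB_i\to B/pB$ lifts to $C\to C'$, and we regard $C'$ as a $P$-algebra through this map. By the uniqueness in (F3), the composite $W(C)\to W(C')\xrightarrow{\theta}B$ equals $W(C)\to B_i\to B$. In particular $\theta$ is $A$-linear and $\theta(\xi)=0$.

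Thus $\xi=w(p-[p^\flat])$ for some $w\in W(C')$. Every maximal ideal $\fkn$ of $C'$ contains $p^\flat$, so $p-[c]=wp$ in $W(C'/\fkn)$. This forces $c\in\fkn$ and $w=1$ in $W(C'/\fkn)$. Hence $w$ is a unit modulo $p$, and so it is a unit. We have shown that
$$W(C')/\xi W(C')\cong B$$
as $S$-algebras. Consequently $\xi,X_1,\ldots,X_d$ is a regular sequence on $W(C')$.

The ideals $(\xi,\X)$ and $(p,\X)$ of $W(C')$ have the same radical. Indeed, the first contains $f$ and therefore $p^m$, while the radical of the second contains $[c]$ by Lemma \ref{properties}(2). Both ideals are generated by $d+1$ elements, and the grade of a finitely generated ideal, defined by Koszul homology, depends only on its radical \cite[Section 9.1]{BH}. It follows that $C'\ne(\X)C'$ and
$$\Tor_j^P(k,C')=H_j(\X;C')\cong H_j(p,\X;W(C'))=0\qquad(j>0).$$

Let $C''$ be the $(\X)$-adic completion of $C'$. It is flat over $P$ by (F1), and faithfully flat because it maps onto $C'/(\X)C'$. The Frobenius automorphism of $C'$ is a homeomorphism for the $(\X)$-adic topology, so $C''$ is perfect. Finally, the composite
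$$S^+\to B\cong W(C')/\xi W(C')\to W(C'')/\xi W(C'')$$
is the required homomorphism $\tau_i$.
\end{proof}

\begin{prop}\label{split}
Let $C$ be as in Proposition \ref{plus}, and put $R'=R\otimes_AW(C)$. Then there are ideals $\fkP_{ij}$ of $R'$, for $1\le i\le m$ and $1\le j\le\rho$, such that
$$R'/\fkP_{ij}\cong W(C)/\xi_iW(C)\quad\text{as $W(C)$-algebras},\qquad\prod_{i,j}\fkP_{ij}=0.$$
\end{prop}
\begin{proof}
Let $\sigma_1,\ldots,\sigma_\rho$ be as in Lemma \ref{product}. We have $R'/\xi_iR'=R\otimes_SB_i$. Let $\fkP_{ij}$ be the kernel of the surjection
$$R'\to R\otimes_SB_i\to B_i,\qquad y\otimes b\mapsto\tau_i\sigma_j(y)\,b.$$
Modulo $\xi_i$, this ideal is generated by the elements $y\otimes1-1\otimes\tau_i\sigma_j(y)$ with $y\in R$. Put $\fkb_i=\prod_{j=1}^\rho\fkP_{ij}$. By Lemma \ref{product}, the image of $\fkb_i$ in $R'/\xi_iR'$ is generated by $S$-torsion elements.

On the other hand, $R'$ is flat over the domain $R$ by Lemma \ref{properties}(1). So $0:_{R'}\xi_i$ is an $R'/\xi_iR'$-module which is torsion free over $S$. Hence
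$$\fkb_i\,(0:_{R'}\xi_i)=0.$$
Consider now the filtration $0=N_0\subseteq N_1\subseteq\ldots\subseteq N_m$, where $N_i=0:_{R'}\xi_1\cdots\xi_i$. Here $N_m=R'$, since $fR=0$. From $\xi_1\cdots\xi_{i-1}N_i\subseteq0:_{R'}\xi_i$ we get $\fkb_iN_i\subseteq N_{i-1}$. Therefore $\fkb_1\cdots\fkb_m=0$.
\end{proof}

\section{Bounds for reduction numbers}

If $\fkq$ is a parameter ideal of a Cohen-Macaulay local ring and $e=e_0(\fkq,R)$, then $\fkm^e\subseteq\fkq$ simply because $\ell(R/\fkq)=e$. In a complete domain, $\ell(R/\fkq)$ is not bounded in terms of $e$ and $d$ (Example \ref{sharp}). We show that the inclusion nevertheless remains true, beginning with rings which contain a field.

\begin{prop}\label{equal}
Let $R$ be a complete local domain which contains a field and has algebraically closed residue field $k$. Let $\fkq=(x_1,\ldots,x_d)$ be a parameter ideal and $e=e_0(\fkq,R)$. Then $\fkm^e\subseteq\fkq$.
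\end{prop}
\begin{proof}
The ring $R$ is module-finite of rank $e$ over the regular subring $S=k[[x_1,\ldots,x_d]]$. Let $y_1,\ldots,y_e\in\fkm$.

Suppose that $k$ has characteristic zero; here we argue as in \cite{V1}. The minimal polynomial of an element $y\in\fkm$ over the field of fractions of $S$ has degree at most $e$. Its coefficients lie in $S$, because $S$ is normal. Modulo $\fkm_S$ it is a power of the variable, because $y$ is nilpotent in $S[y]/\fkm_SS[y]$. Hence $y^e\in\fkq$ for all $y\in\fkm$, and
$$e!\,y_1\cdots y_e=\sum_{\Lambda\subseteq\{1,\ldots,e\}}(-1)^{e-|\Lambda|}\Bigl(\sum_{j\in\Lambda}y_j\Bigr)^e\in\fkq.$$

Suppose that $k$ has characteristic $p>0$. By \cite{HH}, $S^+$ is a big Cohen-Macaulay algebra over the regular ring $S$, and so it is flat. Thus $R\otimes_SS^+$ is torsion free over $S$, and Lemma \ref{product} gives
$$\prod_{j=1}^e\bigl(y_j\otimes1-1\otimes\sigma_j(y_j)\bigr)=0\quad\text{in }R\otimes_SS^+.$$
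Let $S^+\to k$ be the quotient by a maximal ideal. It kills $\sigma_j(\fkq)$, and hence $\sigma_j(\fkm)$. The image of the above equation in $R\otimes_Sk=R/\fkq$ is therefore $y_1\cdots y_e=0$.
\end{proof}

\begin{prop}\label{mixed}
The conclusion of Proposition \ref{equal} also holds when $R$ does not contain a field.
\end{prop}
\begin{proof}
We are in the situation of Section 3. Let $C$, $R'$ and $\fkP_{ij}$ be as in Proposition \ref{split}. Choose a maximal ideal of $C$ containing $\X$, and let $\kappa$ be its residue field. The homomorphism $W(C)\to W(\kappa)$ kills $\X$, and by Lemma \ref{properties}(2) it sends each $\xi_i$ to $p$. Put
$$\overline R=R'\otimes_{W(C)}W(\kappa)=(R/\fkq)\otimes_{W(k)}W(\kappa).$$
This ring is faithfully flat over $R/\fkq$. The ideal $\fkm\overline R$ is nilpotent and $\overline R/\fkm\overline R=\kappa$, so $\fkm\overline R$ is the only maximal ideal of $\overline R$. For all $i$ and $j$ we have
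$$\overline R/\fkP_{ij}\overline R\cong\bigl(W(C)/\xi_iW(C)\bigr)\otimes_{W(C)}W(\kappa)=W(\kappa)/pW(\kappa)=\kappa.$$
Hence $\fkP_{ij}\overline R=\fkm\overline R$. By \eqref{mrho} there are $e$ pairs $(i,j)$, and the product of the $\fkP_{ij}$ is zero. Thus $\fkm^e\overline R=0$, and $\fkm^e\subseteq\fkq$ by faithful flatness.
\end{proof}

Putting the layers together, we arrive at the main theorem.

\begin{theorem}\label{main}
Let $R$ be a homomorphic image of a Cohen-Macaulay local ring, $M$ a non-zero finitely generated $R$-module and $I$ an $\fkm$-primary ideal. Put $a=\ardeg(I,M)$. Then:
\begin{enumerate}
\item[$(1)$] $\fkm^a\subseteq I+\Ann M$.
\item[$(2)$] $I^a\subseteq JI^{a-1}+\Ann M$ for every reduction $J$ of $I$.
\end{enumerate}
In particular, $r_J(I)<\ardeg(I,R)$ for every reduction $J$ of $I$.
\end{theorem}
\begin{proof}
For a prime ideal $\fkp$ write $e_\fkp=e_0(I,R/\fkp)$.

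$(1)$. By Lemma \ref{extension} and faithful flatness, we may assume that $R$ is complete with algebraically closed residue field. Let $\fkp\in\Ass M$. If $\fkp\ne\fkm$, a minimal reduction of $I(R/\fkp)$ is a parameter ideal of $R/\fkp$ of multiplicity $e_\fkp$. So Propositions \ref{equal} and \ref{mixed} give
$$\fkm^{e_\fkp}\subseteq I+\fkp.$$
This also holds for $\fkp=\fkm$, where $e_\fkp=1$. Multiplying these inclusions and using Lemma \ref{ann}, we obtain
$$\fkm^a\subseteq\prod_{\fkp\in\Ass M}(I+\fkp)^{\mult_M(\fkp)}\subseteq I+\Ann M.$$

$(2)$. Suppose first that $M=R$ is a domain, so that $a=e_0(I,R)$. We may assume that $d=\dim R>0$. Consider the extended Rees algebra $\calT=R[It,t^{-1}]$ and its ideals
$$\fkM=(t^{-1},\fkm,It)\calT,\qquad\fkN=(t^{-1},Jt)\calT.$$
Put $G=\calT/t^{-1}\calT=\gr_I(R)$. Since $\fkN G$ is a reduction of $G_+$, the ideal $\fkN$ is $\fkM$-primary. The ring $\calT_\fkM$ is a domain of dimension $d+1$, and it is a homomorphic image of a Cohen-Macaulay local ring. Factoring out a parameter which belongs to $\fkN$ does not decrease the multiplicity \cite[Theorem 14.9]{M}, and $\ell(G/G_+^n)=\ell(R/I^n)$ for all $n$. Hence
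$$\ardeg(\fkN,\calT_\fkM)=e_0(\fkN,\calT_\fkM)\le e_0(\fkN,G_\fkM)=e_0(G_+,G_\fkM)=a.$$
By (1) we have $\fkM^a\subseteq\fkN$. In degree $a$ this yields $I^a\subseteq I^{a+1}+JI^{a-1}$, and so $I^a=JI^{a-1}$ by Nakayama's lemma.

In general, we apply this to $R/\fkp$ for each $\fkp\in\Ass M$ and get
$$I^{e_\fkp}=JI^{e_\fkp-1}+(\fkp\cap I^{e_\fkp}).$$
Multiply these equalities, taking each one $\mult_M(\fkp)$ times. Every term of the expansion which involves $J$ is contained in $JI^{a-1}$. The remaining term is contained in $\Ann M$ by Lemma \ref{ann}.
\end{proof}

By faithful flatness, the theorem holds over an arbitrary Noetherian local ring if we take $a=\ardeg(I\hat R,\hat M)$.

We now return to the graded question of the introduction. The arithmetic degree of a standard graded algebra $G$ over an Artinian local ring is $\ardeg(G)=\sum_{\fkp\in\Ass G}\mult_G(\fkp)\deg(G/\fkp)$. Over a field of characteristic zero the next statement is Vasconcelos' theorem \cite{V1}.

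\begin{cor}\label{graded}
Let $G$ be a Noetherian standard graded algebra over any field, or over any Artinian local ring. Then $r_J(G)<\ardeg(G)$ for every reduction $J$ of $G_+$ generated by linear forms.
\end{cor}
\begin{proof}
Let $\fkM$ be the graded maximal ideal. A polynomial ring over $G_0$ is Cohen-Macaulay, so Theorem \ref{main} applies to $G_\fkM$ and its ideal $G_+G_\fkM$. The associated primes of $G$ are graded, whence $\ardeg(G_+G_\fkM,G_\fkM)=\ardeg(G)$. It remains to note that an equality of graded ideals can be tested at $\fkM$.
\end{proof}

\begin{cor}\label{unmixed}
Let $R$ be an unmixed local ring, $I$ an $\fkm$-primary ideal and $e=e_0(I,R)$. Then:
\begin{enumerate}
\item[$(1)$] $\fkm^e\subseteq I$.
\item[$(2)$] $r_J(I)\le e-1$ for every reduction $J$ of $I$.
\item[$(3)$] Every element $y$ which is integral over $I$ satisfies an equation $y^e+b_1y^{e-1}+\ldots+b_e=0$ with $b_i\in I^i$.
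\end{enumerate}
\end{cor}
\begin{proof}
Since $\hat R$ has only one layer, $\ardeg(I\hat R,\hat R)=e$. This gives (1) and (2). For (3), the ideal $I$ is a reduction of $(I,y)$, which also has multiplicity $e$. So $y^e\in I(I,y)^{e-1}$ by (2).
\end{proof}

For $e=1$, assertion (1) amounts to Nagata's theorem \cite[40.6]{N} that an unmixed local ring of multiplicity one is regular.

In \cite{V2}, multiplicities of blowup algebras are used to estimate $r(I)$ for certain ideals of dimension one and two in Cohen-Macaulay rings. The following bound applies to all ideals. We write $e(-)$ for the multiplicity of a graded ring at its graded maximal ideal. Notice that the embedded components of $\gr_I(R)$ make no contribution.

\begin{cor}\label{arbitrary}
Let $R$ be an unmixed local ring, $I$ any proper ideal and $J$ a reduction of $I$. Then $r_J(I)<e(\gr_I(R))$. If $I$ has positive height, then also $r_J(I)<e(R[It])$.
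\end{cor}
\begin{proof}
We may assume that $R$ is complete. Let $\calT=R[It,t^{-1}]$, with graded maximal ideal $\fkM$. The quotients of $\calT$ by its associated primes are the extended Rees algebras of $I(R/\fkp)$ for $\fkp\in\Ass R$, and they all have dimension $\dim R+1$ at $\fkM$. So $\calT_\fkM$ has only one layer. The ideal $\fkN=(t^{-1},\fkm,Jt)\calT$ is a reduction of $\fkM$. Hence $\fkM^c\subseteq\fkN$ by Theorem \ref{main}(1), where $c=e(\calT)\le e(\gr_I(R))$. In degree $c$ we get $I^c\subseteq\fkm I^c+JI^{c-1}$, and therefore $r_J(I)<c$.

If $I$ has positive height, then it lies in no associated prime of $R$. So the local ring of $R[It]$ at its graded maximal ideal has only one layer too, and the same argument applies to the ideal $(\fkm,Jt)R[It]$.
\end{proof}

We deduce a form of the bound in \cite[Theorem 2.45]{V3} which has no factor $d$, needs no Cohen-Macaulay hypothesis, and holds for every reduction.

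\begin{cor}\label{order}
Let $R$ be an unmixed local ring of dimension $d>0$, and let $I$ be an $\fkm$-primary ideal contained in $\fkm^o$, where $o\ge2$. Then for every reduction $J$ of $I$,
$$r_J(I)<e_0(I,R)\Bigl(\frac1o+\ldots+\frac1{o^d}\Bigr)<\frac{e_0(I,R)}{o-1}.$$
\end{cor}
\begin{proof}
Let $e_j(\fkm|I)$ be the mixed multiplicity of $d-j$ copies of $\fkm$ and $j$ copies of $I$. By a theorem of J. K. Verma \cite{Ve}, $e(R[It])=\sum_{j=0}^{d-1}e_j(\fkm|I)$. Mixed multiplicities do not decrease when the ideals are made smaller \cite[Chapter 17]{HS}, so
$$o^{d-j}e_j(\fkm|I)=e_j(\fkm^o|I)\le e_0(I,R).$$
Now apply Corollary \ref{arbitrary}.
\end{proof}

We end with two examples. The first shows that Corollary \ref{unmixed} is sharp in every characteristic, even for rings which are far from Cohen-Macaulay. The second shows that Theorem \ref{main} needs both the lower layers and the hypothesis on $R$.

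\begin{ex}\label{sharp}
Let $(V,\fkn)$ be any complete regular local ring of dimension $d\ge2$, and let $x\in\fkn\setminus\fkn^2$. For integers $e\ge2$ and $n\ge1$, consider the regular local ring $V'=V[z]/(z^e-x)$ and its subring
$$R=V[\fkn^nz]=\bigoplus_{i=0}^{e-1}\fkn^{ni}z^i.$$
Then $R$ is a complete local domain and $\fkq=\fkn R$ is a parameter ideal with $e_0(\fkq,R)=e$. Since $\fkm\subseteq\fkq V'$ and $V'$ is finite over $R$, the ideal $\fkq$ is a reduction of $\fkm$. Now $\fkm^{e-1}$ contains $\fkn^{n(e-1)}z^{e-1}$, which does not lie in $\fkq$. Hence $\fkm^{e-1}\not\subseteq\fkq$ and $r_\fkq(\fkm)=e-1$. On the other hand, the length
$$\ell(R/\fkq)=\sum_{i=0}^{e-1}\binom{ni+d-1}{d-1},$$
which enters the bound of \cite{GGHV}, tends to infinity with $n$.
\end{ex}

\begin{ex}
Let $k$ be a field and $R=k[[X,Y]]/(XY^e,Y^a)$, where $a>e\ge1$. The layers of $R$ are $k[[X,Y]]/(Y^e)$ and a module of length $a-e$. So $e_0(\fkm,R)=e$ and $\ardeg(\fkm,R)=a$. For $\fkq=XR$ we have $R/\fkq=k[[Y]]/(Y^a)$ and $r_\fkq(\fkm)=a-1$. Thus the arithmetic degree cannot be replaced by the multiplicity.

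Next, by \cite[Appendix, Example 2]{N} there is a Noetherian local domain $R$ of multiplicity one which is not regular. After passing to $R[X]_{\fkm R[X]}$, we may assume that its residue field is infinite. A minimal reduction $\fkq$ of $\fkm$ then satisfies $\ardeg(\fkq,R)=1$, although $\fkm\ne\fkq$. So for a general local ring the arithmetic degree has to be computed in the completion.
\end{ex}

\end{document}
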